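\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem{property}{Property}
\numberwithin{equation}{section}

\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bx}[1]{\Box_{#1}}
\newcommand{\qq}[1]{\ulcorner #1\urcorner}
\newcommand{\Len}{\mathrm{LengthOf}}
\newcommand{\FB}{\mathrm{FairBot}}

\title{Parametric Bounded L\"ob's Theorem from a Single Sentence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critch's bounded version of L\"ob's theorem says that a system which proves ``if $p(k)$ has a short proof, then $p(k)$'' uniformly in $k$ also proves $p(k)$ for all large $k$. His argument diagonalizes a formula with a parameter and follows it through a hierarchy of length bounds. We obtain the theorem from the ordinary Diagonal Lemma, applied to one sentence: \emph{for every $k$, if this sentence has a proof of at most $\lg k$ characters, then $p(k)$}. The sentence turns out to be provable, and $\lg k$ eventually exceeds the length of its proof. The same sentence with two variables gives the robust cooperation of bounded agents in the Prisoner's Dilemma.
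\end{abstract}

\section{Background and Overview}

We start from the game that motivates the theorem and return to it in Section~\ref{sec:coop}. The proof itself is in Section~\ref{sec:main}.

\subsection{Agents That Search for Proofs}

Suppose two programs play one round of the Prisoner's Dilemma after reading each other's code \cite{Tennenholtz}. The program $\FB_k$, a bounded form of an agent from \cite{Barasz}, cooperates exactly when some proof of at most $k$ characters shows that its opponent cooperates with it. Does it cooperate with itself?

Let $p(k)$ say that it does, and let $\bx{a}\phi$ say that $\phi$ has a proof of at most $a$ characters. Inspecting the program gives $\vdash\forall k\,(\bx{k}p(k)\to p(k))$. If the box had no subscript, L\"ob's theorem \cite{Lob} would give $p(k)$. Critch \cite{Critch16,Critch19} showed that the subscript does no harm for large $k$.

\begin{theorem*}[Parametric Bounded L\"ob, informally]
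If $f$ grows fast enough and $\vdash\forall k\,(\bx{f(k)}p(k)\to p(k))$, then $\vdash\forall k>\hat k,\ p(k)$ for some $\hat k$.
\end{theorem*}

\subsection{One Sentence for All Parameters}

Take a sentence $\psi$ with
\[
\vdash\ \psi\leftrightarrow\forall k\,\bigl(\bx{\lg k}\psi\to p(k)\bigr).
\]
If $\bx{\lg k}\psi$ holds, then both $\psi$ and $\bx{\lg k}\psi$ have short proofs. So $p(k)$ has a short proof, and the hypothesis gives $p(k)$. Apart from finitely many small $k$, which are easily handled, this reasoning is a proof of $\psi$. It has some fixed length $N$, and so $\psi$ yields $p(k)$ as soon as $\lg k\ge N$.

\subsection{Comparison to Previous Work}

The proof in \cite{Critch16} uses a fixed point $\psi(k)\leftrightarrow(\bx{g(k)}\psi(k)\to p(k))$ for each $k$, obtained from a parametric Diagonal Lemma. Since the proofs of $\psi(k)$ grow with $k$, it needs $g\succ\lg k$, and it places a second function $h$ between the cost of checking such proofs and $f$. After establishing $\psi(k)$ for large $k$, it must go back under the box to bound the proof length of every instance. Here the quantifier is moved inside the fixed point. This removes the parametric Diagonal Lemma, the interpolating functions and the second pass under the box. One splicing step replaces the two distribution laws.

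Critch, Dennis and Russell \cite{CDR} use the theorem under the assumption that proofs can be checked at linear cost. Duclaux et al.\ \cite{Duclaux} mechanize bounded open-source game theory and state a version, after Critch, with a polynomial cost. We know of no earlier proof that works with a single sentence.

Several ingredients are classical. The outline is L\"ob's. Comparing a sentence's own proofs with some other witness goes back to Rosser \cite{Rosser}. The case distinction we use for small $k$ is the one that proves Parikh's sentence ``I have no short proof'' \cite{Parikh}. Keeping track of lengths in a diagonal argument is the method of Friedman and Pudl\'ak for finite consistency statements \cite{Pudlak}.

\section{Fundamentals}

\subsection{Proof System}

The setting is that of \cite{Critch16}. We fix a first-order system $S$ that represents computable functions and can formalize the usual elementary arguments about its own proofs, for example an extension of Peano Arithmetic with decidable axioms. We write $\vdash$ for provability in $S$. A proof is a nonempty string over a finite alphabet, and its length is its number of characters. It may introduce abbreviations. Each number $k$ has a numeral $\bar k$ of length $\Oo(1+\lg k)$, where $\lg k=\lfloor\log_2k\rfloor$ and $\lg0=0$.

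We use the ordinary Diagonal Lemma (see \cite[Chapter III]{HP}): \emph{for every formula $F(y)$ with one free variable there is a sentence $\psi$ with $\vdash\psi\leftrightarrow F(\qq\psi)$.}

\subsection{Asymptotic Notation}

Computable functions are given by formulas for their graphs, and are taken to be provably total. We write $f\succ g$ if for every constant $M$ there is an $n$ such that
\[
\vdash\ \forall k>n,\quad M\,g(k)<f(k).
\]
Thus growth conditions are required to hold \emph{inside} $S$. This is how the proof in \cite{Critch16} uses them, and Levine \cite[\S2.4]{Levine} also points out the requirement. Note~2 below shows that the theorem is false without it. Constants in $\Oo(\cdot)$ may depend on the formulas under discussion, but not on the values of their variables.

\section{Bounded Provability}

\subsection{The Predicate $\bx{a}$ and the Function $\Ee$}

The formula $\bx{a}\phi$ expresses that $\phi$ has a proof of length at most $a$. A free variable under a box stands for the numeral of its value. The predicate is provably increasing in $a$. For a particular number $n$ and sentence $\phi$, the statement $\bx{n}\phi$ concerns a finite search, so $S$ proves it if it is true and refutes it if it is false. We put
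\[
\bx{\lg k}\phi\ :=\ \exists a\,(2^a\le k\wedge\bx{a}\phi).
\]

Critch's theorem is stated in terms of a \emph{proof expansion function} $\Ee$. Of the two conditions that define such a function, we need only the second: for each $\phi$,
\begin{equation}\label{eq:E}
\vdash\ \forall a\,\bigl(\bx{a}\phi\to\bx{\Ee(a)}\bx{a}\phi\bigr).
\end{equation}
Throughout, let
\[
L(k):=\lg k+\Ee(\lg k).
\]

\subsection{Two Basic Properties}

\begin{property}[Splicing]
Suppose $\vdash\forall k\,(A_1\wedge\dots\wedge A_r\to B)$. Then $S$ proves: for all $k$, if the sentences $A_i(\bar k)$ have proofs of lengths $a_i$, then $B(\bar k)$ has a proof of length $\Oo(a_1+\dots+a_r+\lg k)$. The same holds for several variables, with the sum of their logarithms in place of $\lg k$.
\end{property}

\begin{proof}
Write the given proofs one after another, tagging the names of their abbreviations to keep them apart. This costs at most a constant factor. Append a fixed proof of $\forall k\,(A_1\to\dots\to A_r\to B)$, instantiate it at $\bar k$, and apply Modus Ponens $r$ times. This adds a bounded number of lines, each a fixed text with copies of $\bar k$ inserted. The construction is elementary, so $S$ verifies it.
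\end{proof}

\begin{property}[Logarithmic Inner Necessitation]\label{prop:log}
For each sentence $\phi$,
\[
\vdash\ \forall k\,\bigl(\bx{\lg k}\phi\to\bx{\Oo(L(k))}\bx{\lg k}\phi\bigr).
\]
\end{property}

This is \eqref{eq:E} with $\lg k$ substituted for $a$. The proof in \cite{Critch16} makes the same substitution, with its function $g(k)$, as an immediate step. A reader who grants that step may go straight to Section~\ref{sec:main}. Strictly, it needs an argument, because the inner subscript has to be evaluated and the evaluation takes up characters. We give that argument next.

\subsection{Evaluating the Subscript}

Only here does the format of numerals and abbreviations matter. We use the usual binary numerals. For a binary word $u$, let $u(x)$ be the term that appends the digits of $u$ to $x$ by the operations $x\mapsto2x$ and $x\mapsto2x+1$. Then $(uv)(x)$ is $v(u(x))$, and $\bar k$ is $w(1)$ when $k$ has binary expansion $1w$. An abbreviation may take an argument, as in \cite[\S4.2]{Critch16}, and may use earlier ones. A line is correct if it is correct when fully expanded.

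\begin{lemma*}[Digit Counting]
$S$ proves: if $\ell=\lg k\ge1$, then the sentence $2^{\bar\ell}\le\bar k$ has a proof of length $\Oo(\ell)$.
\end{lemma*}

\begin{proof}
Write $\bar k=w(1)$ with $|w|=\ell$. We may assume $\ell\ge4$. For a nonempty word $u$, let $P_u$ be the sentence $\forall x\,(2^{|u|}x\le u(x))$, with $|u|$ written as a numeral. The sentences $P_0$ and $P_1$ have fixed proofs. One fixed pattern of lines derives $P_{uv}$ from $P_u$, $P_v$ and the equation $|u|+|v|=|uv|$, namely the derivation of $2^{|uv|}x\le2^{|v|}u(x)\le v(u(x))$.

Halve $w$ repeatedly, as evenly as possible, down to single digits. For each \emph{distinct} word that arises, shortest first, define an abbreviation from those of its halves and prove its sentence $P$. Names and numerals for lengths need $\Oo(\lg\ell)$ characters, so each word costs $\Oo(\lg\ell)$.

There are only $\Oo(\ell/\lg\ell)$ distinct words, by the familiar count of short blocks \cite{ADKF}. Indeed, put $s=\frac12\lg\ell$. Fewer than $2\sqrt\ell$ words have length at most $s$. If we halve only the pieces longer than $s$, we end with disjoint pieces longer than $s/3$, so fewer than $3\ell/s$ pieces were halved. Hence all the words together cost $\Oo(\ell)$.

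At most two lengths occur at each depth of halving. So only $\Oo(\lg\ell)$ equations between lengths are needed, and column addition proves each in $(\lg\ell)^{\Oo(1)}$ characters. Finally, put $x=1$ in $P_w$, using a bounded number of lines of length $\Oo(\ell)$. The construction and the count are elementary, so $S$ verifies them.
\end{proof}

\begin{proof}[Proof of Property~\ref{prop:log}]
Argue in $S$. If $\bx{\lg k}\phi$, then $\bx{\ell}\phi$ for $\ell=\lg k$, and $\ell\ge1$. By \eqref{eq:E}, the sentence $\bx{\bar\ell}\phi$ has a proof of length at most $\Ee(\ell)$. By Digit Counting, $2^{\bar\ell}\le\bar k$ has one of length $\Oo(\ell)$. Splice them using the theorem $\forall\ell\,\forall k\,(2^\ell\le k\wedge\bx{\ell}\phi\to\bx{\lg k}\phi)$.
\end{proof}

\section{Parametric Bounded L\"ob}\label{sec:main}

\begin{theorem}[Parametric Bounded L\"ob]\label{thm:main}
Let $p(k)$ be a formula with one free variable, and let $f$ be computable with $f\succ L$. If for some $k_1$
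\[
\vdash\ \forall k>k_1,\quad\bx{f(k)}p(k)\to p(k),
\]
then $\vdash\forall k>\hat k,\ p(k)$ for some $\hat k$.
\end{theorem}

\begin{proof}
By the Diagonal Lemma there is a sentence $\psi$ with
\begin{equation}\label{eq:psi}
\vdash\ \psi\leftrightarrow\forall k\,\bigl(\bx{\lg k}\psi\to p(k)\bigr).
\end{equation}
In particular, $\vdash\forall k\,(\psi\wedge\bx{\lg k}\psi\to p(k))$.

Argue in $S$, and suppose $\bx{\lg k}\psi$. Then $\psi$ has a proof of length at most $\lg k$. By Property~\ref{prop:log}, $\bx{\lg k}\psi$ has a proof of length $\Oo(L(k))$. Splicing gives a proof of $p(k)$ of length $\Oo(L(k))$.

This length is provably below $f(k)$ for $k$ beyond some fixed $n\ge k_1$. So by hypothesis
\begin{equation}\label{eq:large}
\vdash\ \forall k>n,\quad\bx{\lg k}\psi\to p(k).
\end{equation}

It follows that $\vdash\psi$. This is clear if $\psi$ has a proof of length at most $n$. If it has none, then $\vdash\neg\bx{n}\psi$, so $S$ refutes $\bx{\lg k}\psi$ for $k\le n$. Then \eqref{eq:large} extends to all $k$, and \eqref{eq:psi} gives $\psi$.

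Let $N$ be the length of a proof of $\psi$. Then $\vdash\bx{N}\psi$, so $\vdash\forall k>2^N,\ \bx{\lg k}\psi$. Together with $\vdash\psi$ and \eqref{eq:psi}, this gives $\vdash\forall k>2^N,\ p(k)$.
\end{proof}

\noindent\emph{Note 1 (Critch's growth condition is covered).} The hypothesis in \cite{Critch16} is that $f(k)\succ\Ee(g(k))$ for every $g\in\Oo(\lg k)$. This includes $f\succ\Ee(\lg k)$. It also implies $f\succ\lg k$, as follows. For a suitable constant $C$ and $k\ge2$, each sentence $\bar\jmath=\bar\jmath$ with $j\le k$ has a proof of length at most $a=C\lg k$. Applied to the formula $x=x$, condition \eqref{eq:E} gives $k+1$ distinct sentences with proofs of length at most $\Ee(a)$. Counting strings, within $S$, gives $\lg k=\Oo(\Ee(C\lg k))$. Hence $f\succ L$.

\medskip
\noindent\emph{Note 2 (Growth must be provable).} Let $S$ be consistent, let $p(k)$ be $k\ne k$, and let $F$ satisfy the growth condition. Define $f(k)=0$ if $\bx{F(k)}p(k)$, and $f(k)=F(k)$ otherwise. Then $f$ and $F$ take the same values, and $\vdash\forall k\,\neg\bx{f(k)}p(k)$. So the implication $\bx{f(k)}p(k)\to p(k)$ is provable for all $k$, while the conclusion of the theorem fails.

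\medskip
\noindent\emph{Note 3 (Slower bounds work too).} In \eqref{eq:psi} one may use $\exists\ell\,(2^\ell\le k\wedge\bx{\lg\ell}\psi)$ in place of $\bx{\lg k}\psi$. When this formula holds, it holds with $\ell=\lg k$. Property~\ref{prop:log} at $\ell$, Digit Counting and Splicing then give it a proof of length $\Oo(\lg k+\Ee(\lg\lg k))$. The argument above goes through with this bound in place of $L$ and with $\hat k=2^{2^N}$. So $f\succ\lg k$ suffices whenever $\Ee$ is provably bounded by a polynomial.

\section{Robust Cooperation of Bounded Agents}\label{sec:coop}

Consider two families of agents $A_m$ and $B_n$. Let $\alpha(m,n)$ say that $A_m$ cooperates with $B_n$, and let $\beta(m,n)$ say that $B_n$ cooperates with $A_m$. Let $G$ be a provably increasing function. Critch's condition of \emph{$G$-fairness} gives
\begin{align*}
&\vdash\ \forall m,n,\quad\bx{m+G(\Len(B_n))}\beta(m,n)\to\alpha(m,n),\\
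&\vdash\ \forall m,n,\quad\bx{n+G(\Len(A_m))}\alpha(m,n)\to\beta(m,n).
\end{align*}
As in \cite{Critch16}, each agent contains its parameter, so $\Len(A_k)$ and $\Len(B_k)$ are provably at least $\lg k$.

\begin{theorem}[Robust cooperation]
Suppose $k\succ L(k)$ and $G(\lg k)\succ L(k)$. If $A$ and $B$ are $G$-fair, then for some $r$,
\[
\vdash\ \forall m,n>r,\quad\alpha(m,n)\wedge\beta(m,n).
\]
In particular, if $S$ is sound, the agents cooperate for all $m,n>r$.
\end{theorem}

The assumptions in \cite{Critch16} are that $G(\ell)>6f(2^\ell)$ for some $f\prec k$ satisfying the condition in Note~1. They imply ours, since $L(2^{\lg k})=L(k)$.

\begin{proof}
Take a sentence $\psi$ with
\[
\vdash\ \psi\leftrightarrow\forall m,n\,\bigl(\bx{\lg m}\psi\wedge\bx{\lg n}\psi\to\alpha(m,n)\wedge\beta(m,n)\bigr).
\]
Argue in $S$, and suppose both boxes hold. By Property~\ref{prop:log} and Splicing, $\alpha(m,n)$ and $\beta(m,n)$ have proofs of length at most $C\,L(m)+C\,L(n)$ for a constant $C$.

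Choose $t$ such that provably $C\,L(k)<\min\{k,G(\lg k)\}$ for $k>t$. For $m,n>t$ the two proofs fit within both agents' bounds, so fairness gives $\alpha\wedge\beta$. Now either $\psi$ has a proof of length at most $t$, or $S$ refutes the antecedent whenever $m\le t$ or $n\le t$. In both cases $\psi$ has a proof, of length $N$ say. Take $r=2^N$.
\end{proof}

\section{Summary}

Both of Critch's theorems follow by making the parameter a bound variable of the L\"ob sentence. There is then only one sentence to prove, and any proof of it is short compared with all large parameters. The threshold obtained is exponential in the length of that proof. We have not tried to lower it, and we do not address the quantitative questions posed in \cite{Levine}.

\end{document}
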